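\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{result}{Main Result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Compactness for Landau-Ginzburg models]
{Compactness for the Fukaya category of Landau-Ginzburg model
via Dirichlet growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the $C^0$ and $C^1$ estimates for the
Witten equation on which Fan, Jiang and Yang \cite{FJY} base the Fukaya
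category of a Landau-Ginzburg model. Their interlocking estimates are replaced
by one differential inequality for the Dirichlet integral, which yields a
uniform H\"older bound. The proof needs only that the gradient of the potential
is proper and grows at most exponentially. No condition on the Hessian at
infinity is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Landau-Ginzburg (LG) model is a holomorphic function $W$ on a noncompact
K\"ahler manifold $(M,h)$. Such models enter homological mirror symmetry as
mirrors of Fano varieties, and physics describes their open string A-model
through the Witten equation \cite{GMW}. Fan, Jiang and Yang \cite{FJY} built a
Fukaya category from this equation. Its objects are Lefschetz thimbles with
brane structures, and its morphisms are generated by Hamiltonian chords of
$\re W$. The compositions count maps $\phi$ from a pointed disc $S$ to $M$,
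with boundary on thimbles, which solve
$$
\big(d\phi-X_{\re W+K}\otimes\im\sigma\big)^{0,1}=0 .
$$
Here $\sigma$ is a logarithmic $1$-form on $S$ and $K$ is a perturbation. We
write $\W^{d+1}(L,l;K)$ for the space of solutions with thimble labels $L$ and
limiting chords $l$, where $S$ varies over all $(d+1)$-pointed discs.

The central difficulty is to keep the solutions in a compact set. The manifold
is exact and has bounded geometry, but no convexity at infinity is assumed, the
thimbles are noncompact, and $\partial_MW$ may grow exponentially. In
\cite[Section 7.2]{FJY} this is overcome by bounding each of $\sup|d\phi|$ and
$\sup|\partial_MW(\phi)|$ by a power of the other. The harder direction
requires four cases, according to the position of the point of maximal
gradient, followed by rescaled elliptic estimates in moving frames.

In this paper we estimate the oscillation of $\phi$ before looking at any
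pointwise bound for $d\phi$. Let $U_r$, $0<r\le4$, be concentric discs in $S$,
cut off by $\partial S$ and normalized as in Notation 2 below. The proof rests
on two lemmata.

\begin{lm}[Lemmas \ref{integral} and \ref{boundary}]\label{intro1}
For solutions of bounded energy, $d\phi$ is bounded in $L^2(U_4)$,
$\bar\partial_J\phi$ is bounded in $L^4(U_4)$, and $\phi(\partial S)$ lies in
a fixed compact set.
\end{lm}

\begin{lm}[Lemma \ref{growth}]\label{intro2}
The function $e(r)=\int_{U_r}|d\phi|^2$ satisfies
$e(r)\le\kappa\,re'(r)+Cr$ with uniform constants. Hence
$e(r)\le Cr^{2\alpha}$ for a uniform $\alpha>0$.
\end{lm}

Morrey's theorem turns this into a H\"older bound, which contains the $C^0$
estimate. The linear Schauder estimate then gives the $C^1$ estimate. Thus we
obtain \cite[Main Result 1]{FJY} for the larger class of \emph{weakly tame}
systems of Definition \ref{tame}.

\begin{result}[Theorem \ref{main}]
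Let $(M,h,W)$ be a regular weakly tame exact LG system with base point $q_0$,
and let $K$ be admissible. There is a constant $C$ such that every
$\phi\in\W^{d+1}(L,l;K)$ satisfies
$$
\dist(\phi,q_0)<C,\qquad|d\phi|<C .
$$
\end{result}

As in \cite{FJY}, standard Floer theory then gives the following consequence.
We quote that theory and make no claim to simplify it.

\begin{result}[Theorem \ref{ainfty}]
For regular and consistent data, the compositions $\mu^d$ are well defined and
satisfy the $A_\infty$ relation.
\end{result}

Several other works treat related compactness problems. Haydys \cite{Ha}
studied the Witten equation on the plane. Wang \cite{Wa} constructed
Fukaya-Seidel categories from it under a tameness condition inspired by
\cite{FJY}, with thimbles entering through asymptotic conditions instead of
boundary conditions. Groman \cite{Gr} confined Floer solutions in geometrically
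bounded manifolds by means of the monotonicity inequality. We know of no proof
of Main Result 1 other than that of \cite{FJY}.

Our debts are as follows. Lemma \ref{intro1} is a streamlined form of the
preliminary estimates of \cite[Section 7]{FJY}. From there we take the energy
identity, the integral bound for $\partial_MW$ on a strip, the use of
exponential integrability, and the control of boundary values through
$\bar\partial(W\circ\phi)$. All of these are proved below. An isoperimetric
inequality is also used in \cite{FJY}, on a single short curve near the point
of maximal gradient. The method of Lemma \ref{intro2} is Morrey's \cite{Mo},
including the observation that long curves are harmless under an energy bound.
It is familiar in symplectic geometry from the removal of singularities
\cite{Oh}, \cite[Section 4.5]{MS}.

The differences from \cite{FJY} are three. First, we apply the isoperimetric
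inequality at every centre and every radius. This removes both interlocking
estimates, together with their case analysis. Second, we write $\sigma$
explicitly and cut off along the level sets of its real primitive. One
computation then covers the ends, the necks and the thick parts of all discs.
Third, the argument uses less: the bounds on $W$ and $\nabla^2W$ in the tame
condition are dropped, and the linear lower bound on $|\partial_MW|$ is relaxed
to properness.

Section \ref{s2} describes the LG systems and their thimbles, and Section
\ref{s3} sets up the equation and its energy. The estimates are proved in
Section \ref{s4} and applied to the Fukaya category in Section \ref{s5}.

\section{Weakly tame Landau-Ginzburg system and Lefschetz thimble}\label{s2}

Throughout, $(M,h)$ is a connected complete K\"ahler manifold of complex
dimension $n$, with Riemannian metric $g$, complex structure $J$ and exact
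K\"ahler form $\omega=g(J\cdot,\cdot)=d\lambda$. It has bounded geometry: the
sectional curvature is bounded and the injectivity radius has a positive lower
bound. Hamiltonian vector fields are given by $X_F=-J\nabla F$, so that
$\omega(X_F,\cdot)=dF$. For the holomorphic function $W$ and a base point
$q_0$, put
$$
W=H+iG,\qquad N=|\nabla H|,\qquad\rho=\dist(\cdot,q_0).
$$
Up to a constant factor, $N$ is $|\partial_MW|$. The Cauchy-Riemann equations
give
\begin{equation}\label{CR}
\nabla G=J\nabla H,\qquad X_H=-\nabla G,\qquad|dW(v)|\le N|v| .
\end{equation}

\begin{df}\label{tame}
The exact LG system $(M,h,W)$ is \emph{weakly tame} if
\begin{itemize}
\item[(T1)] $N(q)\to\infty$ as $\rho(q)\to\infty$;
\item[(T2)] $N\le Ae^{A\rho}$ for some constant $A>0$.
\end{itemize}
It is \emph{regular} if $W$ is Morse and $G$ takes distinct values at distinct
critical points.
\end{df}

The tame condition of \cite[Definition 2.1]{FJY} consists of
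$$
|W|+|\nabla^2W|\le C_1\rho N+C_2,\qquad
\rho\le C_1N+C_2,\qquad N\le C_1e^{c\rho}+C_2 .
$$
The second inequality implies (T1) and the third implies (T2).

\begin{ex}
On $\C^2$ the gradient of $W=z_1z_2+z_2^3$ is a polynomial automorphism, so $W$
is weakly tame. It is not tame, because $N$ grows like $\rho^{1/2}$ along
$z_1=-3z_2^2$.
\end{ex}

From now on $(M,h,W)$ is regular and weakly tame. By (T1) there are finitely
many critical points. Integrating (T2) along geodesics gives
\begin{equation}\label{Wgrowth}
|W|\le|W(q_0)|+e^{A\rho}.
\end{equation}

\subsubsection*{Lefschetz thimbles}
The \emph{thimble} $L$ of a critical point $p$ is its stable manifold for the
flow of $\nabla H$. It is an embedded submanifold diffeomorphic to $\R^n$
\cite[Chapter 4]{BH}. Since $\nabla H=X_G$, the flow preserves $G$ and
$\omega$. Hence $G\equiv G(p)$ on $L$, and $L$ is Lagrangian. We fix a function
$\gamma_L$ with $\lambda|_L=d\gamma_L$.

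\begin{lm}\label{proper}
For every $c$, the set $L_c=\{q\in L\mid H(q)\ge-c\}$ is compact. In
particular, $L$ is closed and $W|_L$ is proper.
\end{lm}

\begin{proof}
Choose $R$ with $N\ge1$ on $\{\rho\ge R\}$. The flow line from $q\in L$
converges to $p$, and along it $H$ increases at the rate $N$ per unit length.
Thus $\rho(q)\le R+H(p)-H(q)$, and $L_c$ is bounded. Its closure is compact and
forward invariant, so a flow line starting in the closure converges to a
critical point. There $G=G(p)$, so by regularity this point is $p$. Hence $L_c$
is closed.
\end{proof}

Let $\Hb$ be the closed upper half plane, and let $B_r(z)\subset\C$ be the
closed disc with centre $z$ and radius $r$.

\begin{lm}[Isoperimetric inequality]\label{iso}
Let $P$ be a compact subset of the union of the thimbles. There are
$\varepsilon,c>0$ with the following property. Let $z\in\Hb$ and
$U=B_r(z)\cap\Hb$, and let $u:U\to M$ be smooth with $u(U\cap\R)\subset P$. If
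the restriction of $u$ to $\partial B_r(z)\cap\Hb$ has length
$\ell\le\varepsilon$, then $\int_Uu^*\omega\le c\,\ell^2$.
\end{lm}

\begin{proof}
We close this curve up to a loop $\Gamma$. If $U\cap\R$ is empty, it is a loop
already. Otherwise $u(U\cap\R)$ lies in one thimble $L$. Since $L$ is connected
and embedded and $P\cap L$ is compact, two points of $P\cap L$ can be joined
inside $L$ by a path whose length is at most a fixed multiple of their distance
in $M$. Join the two ends in this way. In both cases $\Gamma$ has length at
most $c_1\ell$. Stokes' theorem and the exactness of $\lambda|_L$ give
$\int_Uu^*\omega=\int_\Gamma\lambda$.

By bounded geometry, the exponential maps are $2$-bi-Lipschitz on balls of a
fixed radius. So for small $\varepsilon$ the geodesic cone over $\Gamma$, with
vertex at a point of $\Gamma$, has area at most $c\,\ell^2$. The integral of
$\omega$ over this cone is $\int_\Gamma\lambda$, and it is bounded by the area.
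\end{proof}

\section{Witten equation and action functional}\label{s3}

\subsection{Pointed discs and the section $\sigma$}
Let $d\ge1$. Placing the incoming puncture $x_0$ at infinity, we write a
$(d+1)$-pointed disc as
$$
S=\Hb\setminus\{x_1,\dots,x_d\},\qquad x_1<\dots<x_d .
$$
Fix weights $k_1,\dots,k_d>0$ and put $k_0=k_1+\dots+k_d$. In \cite{FJY} the
weights are the integer speeds of the chords. The auxiliary section $\sigma$ of
\cite[Section 5.3]{FJY} is the holomorphic $1$-form which is real along
$\partial S$, has simple poles at the punctures, and has width $k_j$ at $x_j$.
By Schwarz reflection these conditions determine it:
$$
\sigma=a(z)\,dz=ds+i\,dt,\qquad
s+it=-\frac1\pi\sum_{j=1}^dk_j\log(z-x_j).
$$
The function $s$ is proper on $S$. The function $t$ takes values in $[-k_0,0]$
and is constant on each component of $\partial S$. With
$\delta(z)=\min_{j\ge1}|z-x_j|$ and $z=x+iy\in S$, we have
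\begin{equation}\label{a}
|a|\le\frac{k_0}{\pi\delta},\qquad
\im a=\frac1\pi\sum_{j=1}^d\frac{k_j\,y}{|z-x_j|^2}
\ge\frac{\min_jk_j}{\pi}\,\frac{y}{\delta^2}.
\end{equation}
Thus $(s,t)$ are local conformal coordinates except at finitely many boundary
points. Near $x_j$, after a shift of $t$, they identify $S$ with a half strip
on which $0\le t\le k_j$.

\subsection{Perturbed Witten equation}
Label each component of $\partial S$ by a thimble; no ordering is required. Let
$K$ be a smooth function on $S\times M$. We use $\nabla$ for derivatives along
$M$ and $d_S$ for derivatives along $S$. A \emph{solution} is a map
$\phi:S\to M$ which sends each boundary component into its label and satisfies
$(d\phi-X_{H+K}\otimes dt)^{0,1}=0$. Solutions of class $W^{1,p}_{loc}$, $p>2$,
are smooth by local elliptic regularity \cite[Appendix B.4]{MS}. In the two
coordinate systems, the equation reads
\begin{align}
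\phi_x+J\phi_y&=\bar a\,\nabla(H+K),\label{eqz}\\
\phi_t&=J\phi_s-\nabla G+X_K,\label{eqst}
\end{align}
where complex numbers act on $TM$ through $J$. The \emph{energy} of a solution
is
$$
E(\phi)=\frac12\int_S|d\phi-X_{H+K}\otimes dt|^2=\int_S|\phi_s|^2\,ds\wedge dt .
$$

A \emph{chart} is a holomorphic embedding $\theta:\Delta\to S$, where $\Delta$
is either the open unit disc or its intersection with $\Hb$. In the second case
we require $\theta^{-1}(\partial S)=\Delta\cap\R$. The norm $|d\phi|$ in Main
Result 1 refers to a family of metrics $g_S$ on the discs $S$.

\begin{df}\label{adm}
A family of perturbations $K$ and metrics $g_S$ is \emph{admissible} if the
following hold, with constants $\Lambda,\Lambda_Q$ independent of $S$.
\begin{itemize}
\item[(K1)] $|\nabla K|\le\frac12N+\Lambda$.
\item[(K2)] Near $x_j$, $K$ equals a fixed function $\varpi_j$ on
$[0,k_j]\times M$, independent of $s$. Moreover
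$\int_S\sup_M|d_SK\wedge dt|\le\Lambda$.
\item[(K3)] Each point of $S$ is $\theta(\xi)$ for some $|\xi|\le\frac14$ and
some chart $\theta$ with these two properties:
$\theta^*g_S\ge\Lambda^{-1}|d\xi|^2$, and for each compact $Q\subset M$ the
field $\nabla K(\theta(\cdot),\cdot)$ has $C^1$ norm at most $\Lambda_Q$ on
$\Delta\times Q$.
\end{itemize}
\end{df}

\begin{rem}
The consistent admissible perturbations of \cite[Sections 6.2 and 8.4]{FJY} are
of this kind. By definition they satisfy $|\nabla K|\le\frac12N$. They take
values in a space of functions on $M$ with bounded derivatives of each order,
they are independent of $s$ on ends and necks, and they vary smoothly over the
compact Deligne-Mumford-Stasheff space. Since the thick parts have bounded
area, (K2) follows. The charts and metrics fixed in
\cite[Section 7.2, Notations 1 and 2]{FJY} give (K3).
\end{rem}

\subsection{Action and energy}
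A \emph{chord} at $x_j$ is a solution $l:[0,k_j]\to M$ of
$\dot l=X_{H+\varpi_j}(l)$ which runs between the two adjacent labels $L'$ and
$L''$. Its \emph{action} is
$$
\A(l)=\int l^*\lambda+\int_0^{k_j}(H+\varpi_j)(t,l(t))\,dt
+\gamma_{L'}(l(0))-\gamma_{L''}(l(k_j)).
$$
Given chords $l=(l_0,\dots,l_d)$, let $\W^{d+1}(L,l;K)$ be the set of
solutions, on all discs $S$, for which $\phi(s,\cdot)\to l_j$ at $x_j$ for
every $j$. Convergence is meant in $C^1$; by elliptic regularity this is the
same as uniform convergence.

\begin{lm}\label{energy}
If (K2) holds and $\phi\in\W^{d+1}(L,l;K)$, then
$$
E(\phi)\le\A(l_1)+\dots+\A(l_d)-\A(l_0)+\Lambda .
$$
\end{lm}

\begin{proof}
Put $F=H+K$. By \eqref{eqst},
$|\phi_s|^2=\omega(\phi_s,\phi_t-X_F)
=\omega(\phi_s,\phi_t)+g(\nabla F,\phi_s)$. That is,
$$
|\phi_s|^2\,ds\wedge dt
=d\big(\phi^*\lambda+F(z,\phi)\,dt\big)-(d_SK)(z,\phi)\wedge dt .
$$
Integrate over $\{|s|\le T\}$ and let $T\to\infty$. On a boundary component
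labelled $L$ we have $dt=0$ and $\phi^*\lambda=d(\gamma_L\circ\phi)$. So the
exact term contributes the actions, and (K2) bounds the other term.
\end{proof}

\section{Compactness and regularity}\label{s4}

\subsection{Basic settings and energy control}
We quote three classical estimates.

\begin{thm}\label{classical}
Let $B\subset\C$ be a disc and $0<\alpha<1$.
\begin{itemize}
\item[(i)] \textup{(Trudinger \cite{Tr})} If $\|f\|_{W^{1,2}(B)}\le b$, then
$\int_Be^{p|f|}\le C(B,b,p)$ for every $p>0$.
\item[(ii)] \textup{(Morrey; \cite[Theorem 7.19]{GT})} Let $f\in W^{1,2}(B)$ be
continuous, with $\int_{B_r(z)}|\nabla f|^2\le b^2r^{2\alpha}$ for every
$B_r(z)\subset B$. Then the oscillation of $f$ on each such disc is at most
$C(\alpha)\,b\,r^\alpha$.
\item[(iii)] \textup{(Schauder; \cite[Section 9]{ADN})} Let $\Omega_r$ be
$B_r(0)$ or $B_r(0)\cap\Hb$. Let $u:\Omega_r\to\R^{2n}$ be smooth, and let $I$
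be a $C^\alpha$ matrix function on $\Omega_r$ with $I^2=-1$. In the half disc
case assume that, on the real axis, $I$ is the standard complex structure $J_0$
and $u\in\R^n\times0$. Then
$$
\|u\|_{C^{1,\alpha}(\Omega_{r/2})}\le
C\big(\|u_x+Iu_y\|_{C^\alpha(\Omega_r)}+\|u\|_{C^0(\Omega_r)}\big),
$$
where $C$ depends only on $n$, $r$, $\alpha$ and a bound for
$\|I\|_{C^\alpha}$.
\end{itemize}
\end{thm}

\textbf{Notation 1} ($\phi$, $C$). Until Theorem \ref{main}, $K$ satisfies (K1)
and $\phi$ is any solution with $E(\phi)\le E_0$. No asymptotic condition is
imposed. The letter $C$ denotes constants which depend only on the LG system,
$d$, the weights, $E_0$ and the constants of Definition \ref{adm}. They do not
depend on $\phi$ or on the positions of the punctures. We abbreviate
$N\circ\phi$ to $N$.

\begin{lm}\label{band}
For every interval $Z\subset\R$ of length $k_0$,
$$
\int_{\{s\in Z\}}N^2\,ds\wedge dt\le C .
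$$
\end{lm}

\begin{proof}
Choose a compactly supported smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $Z$ and
$\int\chi\le k_0+1$. The form $\chi(s)\,ds$ is closed and has compact support
in $S$. Its integral over each boundary component has absolute value at most
$k_0+1$. So if $f$ is smooth on $S$ and constant on each boundary component,
Stokes' theorem gives
\begin{equation}\label{stokes}
\Big|\int_S\chi(s)\,ds\wedge df\Big|\le(d+1)(k_0+1)\max_{\partial S}|f| .
\end{equation}
By \eqref{eqst} and (K1),
$$
\partial_t(G\circ\phi)\le N|\phi_s|-N^2+N\big(\tfrac12N+\Lambda\big)
\le-\tfrac14N^2+2|\phi_s|^2+2\Lambda^2 .
$$
Multiply by $\chi(s)\,ds\wedge dt$ and integrate. The left side is bounded in
absolute value by \eqref{stokes} with $f=G\circ\phi$. The term $2\Lambda^2$ is
bounded by \eqref{stokes} with $f=t$, and the term $2|\phi_s|^2$ contributes at
most $2E_0$.
\end{proof}

\textbf{Notation 2} ($z_0$, $B_r$, $U_r$, $f_q$). Fix $z_0\in S$. A dilation
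$z\mapsto cz$, $c>0$, moves the punctures but preserves all our hypotheses. We
use it to arrange $\delta(z_0)=8$, and we put $B_r=B_r(z_0)$ and
$U_r=B_r\cap\Hb$ for $0<r\le4$. Norms and integrals on these sets are
Euclidean. On $B_4$ we have $4\le\delta\le12$. For $q\in M$, define
$$
f_q(z)=f_q(\bar z)=\dist(q,\phi(z)),\qquad z\in S .
$$
This function is locally Lipschitz on $\C\setminus\{x_1,\dots,x_d\}$, and
$|\nabla f_q|\le|d\phi|$ on $S$. Since conjugation maps $B_r\setminus\Hb$ into
$U_r$, we have
\begin{equation}\label{reflect}
\int_{B_r}|\nabla f_q|^2\le2\int_{U_r}|d\phi|^2 .
\end{equation}

\begin{lm}\label{integral}
We have $\|d\phi\|_{L^2(U_4)}+\|f_{q_0}\|_{L^2(B_4)}\le C$ and
$$
\|N\|_{L^8(U_4)}+\|W\circ\phi\|_{L^4(U_4)}+\|\phi_x+J\phi_y\|_{L^4(U_4)}\le C .
$$
\end{lm}

\begin{proof}
By \eqref{a}, $|a|\le k_0/(4\pi)$ on $U_4$, so $s$ varies there by less than
$k_0$. Lemma \ref{band} gives $\int_{U_4}N^2|a|^2\le C$. Since
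$|d\phi|\le C|a|(|\phi_s|+N+1)$, it follows that $\int_{U_4}|d\phi|^2\le C$.

On the disc $B_1(z_0+2i)\subset U_4$ we have $y\ge1$, so $|a|\ge1/C$ by
\eqref{a}. Hence $N^2$ has bounded integral over this disc, and $N\le C$ on a
subset of area at least $1$. By (T1), $f_{q_0}\le C$ on that subset. Now
\eqref{reflect} and the Poincar\'e inequality give
$\|f_{q_0}\|_{W^{1,2}(B_4)}\le C$.

By Theorem \ref{classical}(i), $e^{Af_{q_0}}$ is bounded in $L^8(B_4)$. The
remaining estimates follow from (T2), \eqref{Wgrowth}, and \eqref{eqz} with
(K1).
\end{proof}

\subsection{$C^0$ estimate}

\begin{lm}\label{boundary}
There is a compact subset $P$ of the union of the thimbles, independent of
$\phi$ and $S$, with $\phi(\partial S)\subset P$.
\end{lm}

\begin{proof}
Let $z_0\in\partial S$, and let $p$ be the critical point of its label. The
function $w=W\circ\phi-iG(p)$ is real on $U_4\cap\R$. So
$w(\bar z)=\overline{w(z)}$ extends it to a Lipschitz function on $B_4$. On
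$U_4$,
$$
2|\partial_{\bar z}w|=|dW(\phi_x+J\phi_y)|\le C(N^2+1),
$$
and $|\partial_{\bar z}w|$ is invariant under the reflection. By Lemma
\ref{integral}, both $w$ and $\partial_{\bar z}w$ are bounded in $L^4(B_4)$.
Let $\eta$ be a fixed cutoff function on $B_4$ with $\eta(z_0)=1$. The
Cauchy-Pompeiu formula gives
$$
|w(z_0)|\le\frac1\pi\int_{B_4}\frac{|\partial_{\bar z}(\eta w)|}{|z-z_0|}\le C,
$$
because $|z-z_0|^{-1}\in L^{4/3}(B_4)$. Now apply Lemma \ref{proper}.
\end{proof}

The next lemma is the main step.

\begin{lm}[Dirichlet growth]\label{growth}
There is a uniform $\alpha\in(0,\frac14]$ such that, for all $z\in S$ and
$0<r\le\delta(z)/2$,
$$
\int_{B_r(z)\cap\Hb}|d\phi|^2\le C\big(r/\delta(z)\big)^{2\alpha}.
$$
\end{lm}

\begin{proof}
The statement is invariant under dilation, so we take $z=z_0$ as in Notation 2.
Put $e(r)=\int_{U_r}|d\phi|^2$, and let $\ell(r)$ be the length of the
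restriction of $\phi$ to $\partial B_r\cap\Hb$. The function $e$ is Lipschitz,
and the Cauchy-Schwarz inequality gives $\ell(r)^2\le2\pi re'(r)$ for almost
every $r$. Integrating the identity
$$
|d\phi|^2=2\,\omega(\phi_x,\phi_y)+|\phi_x+J\phi_y|^2
$$
and using the $L^4$ bound of Lemma \ref{integral}, we get
$$
e(r)\le2\int_{U_r}\phi^*\omega+Cr .
$$
Take $\varepsilon,c$ from Lemma \ref{iso}, for the set $P$ of Lemma
\ref{boundary}. If $\ell(r)\le\varepsilon$, then $e(r)\le2c\,\ell(r)^2+Cr$. If
$\ell(r)>\varepsilon$, then
$e(r)\le e(4)\le C\varepsilon^{-2}\ell(r)^2$. Hence, for a uniform $\kappa\ge2$
and almost every $r\in(0,4)$,
$$
e(r)\le\kappa\,re'(r)+Cr .
$$
With $2\alpha=1/\kappa$, this gives
$\big(r^{-2\alpha}e(r)\big)'\ge-Cr^{-2\alpha}$. The right side is integrable on
$(0,4)$. Integrating from $r$ to $4$ yields $r^{-2\alpha}e(r)\le C$.
\end{proof}

\begin{thm}\label{holder}
For all $z,z'\in S$,
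$$
\rho(\phi(z))\le C,\qquad
\dist(\phi(z),\phi(z'))\le C\big(|z-z'|/\delta(z)\big)^\alpha .
$$
\end{thm}

\begin{proof}
Take $z=z_0$ as in Notation 2. By Lemma \ref{growth} and reflection, as in
\eqref{reflect}, every $f_q$ satisfies the hypothesis of Theorem
\ref{classical}(ii) on $B_2$, with a constant independent of $q$. So its
oscillation on $B_r$ is at most $Cr^\alpha$ for $r\le1$. For $q=q_0$, this and
the $L^2$ bound of Lemma \ref{integral} give $f_{q_0}(z_0)\le C$, which is the
first inequality. For $q=\phi(z_0)$, it gives the second inequality when
$|z'-z_0|\le1$. When $|z'-z_0|>1$, the second inequality follows from the
first.
\end{proof}

\subsection{$C^1$ estimate}

\begin{thm}\label{gradient}
If (K3) also holds, then $|d\phi|_{g_S}\le C$.
\end{thm}

\begin{proof}
Let $\theta$ be a chart as in (K3) and put $u=\phi\circ\theta$. It suffices to
bound $|du(\xi)|$ for $|\xi|\le\frac14$.

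After Schwarz reflection in the half disc case, $\theta$ is univalent on the
unit disc and omits $x_1,\dots,x_d$. Koebe's one-quarter theorem gives
$|\theta'|\le16\,\delta\circ\theta$ on $B_{3/4}(0)$. This has two consequences.
First, $\log(\delta\circ\theta)$ is $16$-Lipschitz there, so
$|\theta(\xi)-\theta(\xi')|\le C\delta(\theta(\xi))|\xi-\xi'|$. By Theorem
\ref{holder}, $u$ is uniformly $\alpha$-H\"older on $\Delta\cap B_{1/2}(0)$,
with values in a fixed compact set $Q$. Second, the holomorphic function
$b=(a\circ\theta)\,\theta'$ is bounded on $B_{3/4}(0)$ by \eqref{a}, and hence
bounded in $C^1$ on $B_{1/2}(0)$.

Cover $Q$ by finitely many coordinate neighborhoods. Also cover $P$ by finitely
many in which the thimble is $\R^n\times0$ and $J=J_0$ along it. Such
coordinates are given by
$(v,v')\mapsto\exp_{\iota(v)}\big(\sum_iv'_i\,J\partial_i\iota(v)\big)$, where
$\iota$ is a local parametrization of the thimble. By the H\"older bound, discs
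of a uniform small radius are mapped by $u$ into neighborhoods of the first
kind, and half discs centred on the real axis into neighborhoods of the second
kind. In these coordinates, writing $\xi=x+iy$,
$$
u_x+J(u)u_y=\bar b\,\nabla(H+K)(\theta,u).
$$
Both $J(u)$ and the right side are bounded in $C^\alpha$, the latter by (K3).
Theorem \ref{classical}(iii) now bounds $du$.
\end{proof}

\begin{thm}\label{main}
Let $K$ and $g_S$ be admissible. There is a constant $C$ such that
$$
\dist(\phi,q_0)<C,\qquad|d\phi|_{g_S}<C
$$
for all $\phi\in\W^{d+1}(L,l;K)$. It depends only on the LG system, $d$, the
weights and the data in Definition \ref{adm}. The chords at each $x_j$ lie in a
compact set, and $C$ does not depend on the choice of $l$.
\end{thm}

\begin{proof}
For fixed $l$, Lemma \ref{energy} supplies $E_0$, and Theorems \ref{holder} and
\ref{gradient} give the two bounds. For the last assertion, regard a chord at
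$x_j$ as an $s$-independent solution on the strip $\R\times[0,k_j]$, with
perturbation $\varpi_j$. This is a solution of zero energy with $d=1$. By
Theorem \ref{holder}, all such chords lie in one compact set. Their actions are
therefore bounded, and $E_0$ can be chosen independently of $l$.
\end{proof}

\section{Fukaya category of Landau-Ginzburg model}\label{s5}

We take the branes, gradings and orientations from \cite[Sections 8 and 9]{FJY},
which follow \cite{Sh}. As in that construction, we fix data for which the
chords are nondegenerate, the perturbations are admissible and consistent under
gluing, and the moduli spaces are cut out transversally. The morphism spaces
are generated by the chords of all weights $k\in\mathbb N$. The coefficient of
$l_0$ in $\mu^d(l_1,\dots,l_d)$ is the signed number of rigid elements of
$\W^{d+1}(L,l;K)$, taken modulo translation when $d=1$.

We use the compactness and gluing theorems of exact Lagrangian Floer theory in
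the following form. See \cite{Fl} and \cite[Sections 9 and 12]{Se}, and
\cite{AS} for discs with weighted ends.
\begin{itemize}
\item[(a)] A sequence of solutions with fixed labels and chords, with images in
a fixed compact set, and with bounded energy and gradient, has a subsequence
converging to a broken solution. This is a tree of solutions on discs and
strips, matched along chords, and the indices add.
\item[(b)] Each broken solution with two rigid components is the limit of
exactly one end of the corresponding one-dimensional moduli space. The boundary
orientation is the product orientation twisted by the Koszul sign.
\end{itemize}
Both statements involve only a compact part of $M$.

\begin{thm}\label{ainfty}
The maps $\mu^d$ are well defined. For all composable homogeneous
$a_1,\dots,a_d$,
$$
\sum_{i,j}(-1)^{\dag}\,
\mu^{d-j+1}\big(a_1,\dots,a_i,\mu^j(a_{i+1},\dots,a_{i+j}),
a_{i+j+1},\dots,a_d\big)=0,
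$$
where $\dag=|a_1|+\dots+|a_i|-i$ and $|a|$ is the parity of $a$.
\end{thm}

\begin{proof}
Fix the input chords. The output weight of each disc is the sum of its input
weights, so only finitely many choices of labels and weights occur in the
relation. By Theorem \ref{main} and Lemma \ref{energy}, all the corresponding
solutions and chords lie in one compact set, with uniform bounds on energy and
gradient. Nondegenerate chords are isolated, so there are finitely many of
them. By (a) and transversality, the rigid solutions are finite in number.
Hence $\mu^d$ is well defined.

By (a) and (b), each one-dimensional moduli space compactifies to an oriented
$1$-manifold whose boundary consists of the broken solutions with two rigid
components. The signed number of boundary points is zero. This is the vanishing
of the coefficient of the output chord in the displayed sum.
\end{proof}

\end{document}
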